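# The threshold for a gravitationally repulsive core in a magnetic monopole

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the core of a magnetic monopole to inflate, its gravitational mass density must be negative somewhere. Goldhaber found that this is impossible for the static 't Hooft–Polyakov monopole when the ratio of couplings $\lambda/e^2$ is at most $2/35$, and estimated the true threshold to be near 1. Here the sign of the density is determined for every coupling. It is proved that there is a single threshold, lying between 6 and 27/2. Below it the density is positive everywhere. Above it the density is negative in exactly one central ball. Published numerical data locate the threshold at $\lambda/e^2\approx9.1$. When the monopole is used as initial data for the Einstein equations on a flat slice, the same threshold decides whether any part of it starts with outward acceleration, whatever the Higgs vacuum value.

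## I. Introduction – When does a monopole core repel?

At the center of an 't Hooft–Polyakov monopole [1], topology holds the Higgs field at the maximum of its potential. Linde and Vilenkin [2] proposed that this trapped false vacuum could inflate. The core also contains a strong magnetic field, which attracts. The balance is measured by the gravitational mass density $\mu=\rho+p_r+2p_\perp$. For the flat-space monopole, the sign of $\mu$ is governed by $\beta=\lambda/e^2$, where $\lambda$ is the Higgs self-coupling and $e$ is the gauge coupling.

The main quantitative result in Goldhaber's case against monopole inflation [3] is that $\mu\ge0$ for $\beta\le2/35$. The present paper replaces that sufficient condition with a necessary and sufficient one.

**Theorem.** *There is a number $\beta_c$, with*
$$6\le\beta_c\le 27/2,$$
*such that the flat-space monopole with vacuum value $\eta$ has the following properties.*

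1. *If $0<\beta<\beta_c$, then $\mu>0$ everywhere.*
2. *If $\beta=\beta_c$, then $\mu$ vanishes at the center and is positive elsewhere.*
3. *If $\beta>\beta_c$, then $\mu<0$ inside one central ball, of radius less than $1.02/(e\eta)$, and $\mu>0$ outside it.*

The proved range of positivity is thus at least 105 times the earlier one. These fields always obey the null energy condition, so the theorem also says that the monopole obeys the strong energy condition if and only if $\beta\le\beta_c$.

## II. Previous analyses

Take the SU(2) theory with a triplet Higgs field and potential $V=\frac\lambda4(\Phi^2-\eta^2)^2$. Measure lengths in units of $1/e\eta$ and densities in units of $e^2\eta^4$. The gauge profile $w(r)$ and the Higgs profile $h(r)=|\Phi|/\eta$ obey
$$w''=w(h^2-b),\qquad h''+\frac{2h'}r=h\Big(\frac{2w^2}{r^2}-\beta u\Big),\tag{1}$$
where
$$f=1-w^2,\qquad b=f/r^2,\qquad u=1-h^2 .$$
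The density $\mu=\frac12F^2-2V$ is
$$\mu=B^2-\kappa^2u^2,\qquad B^2=b^2+\frac{2w'^2}{r^2},\qquad \kappa=\sqrt{\beta/2}.\tag{2}$$

By *the monopole* we mean a regular solution in which $w$ falls from 1 to 0 and $h$ rises from 0 to 1, with $w'<0<h'$ for $r>0$. McLeod and Wang [4] prove that one exists for every $\beta>0$. We use its standard endpoint behavior [4,5]. At the origin $w$ and $h/r$ are power series in $r^2$:
$$w=1-\frac{b_0}2r^2+\frac{3b_0^2+4a^2}{40}r^4+\dots,\qquad h=ar\Big(1-\frac{2b_0+\beta}{10}r^2+\dots\Big),\tag{3}$$
with $a,b_0>0$. At infinity $h'$ decays exponentially, and
$$-w'/w\to1,\qquad -r^{-1}\ln u\to2\min(1,\kappa).\tag{4}$$
In particular,
$$\mu(0)=3b_0^2-\beta/2.\tag{5}$$

Sakai, Shinkai, Tachizawa and Maeda [6] found numerically that a gauge monopole with $\beta=0.1$ attracts, whereas a global monopole repels. Sakai [7] evaluated the central density using the exact $\beta=0$ (BPS) profile, for which $b_0=1/3$. This suggests a sign change near $\beta=2/3$.

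Goldhaber [3] pointed out that the center need not decide the question, because for small $\beta$ the Higgs tail extends far beyond the core. He obtained the bound $2/35$ from physically motivated comparisons with the BPS profile. He also argued semi-quantitatively that compression of the core raises the threshold to at least $0.5$.

Later numerical work has examined the internal stresses of the monopole [8] and reported that the solutions computed satisfy the energy conditions [9]. Forgács, Obadia and Reuillon [5] tabulated $b_0$ to high precision, so the sign of (5) can be read off at their values of $\beta$. I know of no earlier result that controls $\mu$ at all radii and all couplings.

## III. Inequalities valid for every $\lambda/e^2$

A dot will denote $r\,d/dr$. Define
$$y=\frac hr,\quad q=-\frac{w'}w,\quad H=rh,\quad Q=rq,\quad P=\frac{rh'}h,$$
$$X=\frac Pu,\qquad Y=\frac Qf,\qquad K=\frac{H^2}f=\frac{h^2}b,\qquad \xi=\frac HQ .$$
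At the origin $P=X=Y=1$. Equations (1) become
$$\begin{gathered}\dot f=2w^2Q,\qquad \dot u=-2h^2P,\qquad \dot H=(1+P)H,\\ \dot Q=Q^2+Q+f-H^2,\qquad \dot P=2w^2-P-P^2-\beta r^2u .\end{gathered}\tag{6}$$
The differential identities below follow by substitution from (6). We note that
$$\dot Y=1+Y+(1-3w^2)Y^2-K,\qquad r^4B^2=f^2+2w^2Q^2.\tag{7}$$
Strict inequalities refer to $r>0$ unless the origin is mentioned.

Two elementary principles will be used repeatedly.

*Extremum principle.* Let $\phi$ be a smooth function of $r^2$ with $\ddot\phi+m\dot\phi=r^2\Sigma$ and $m(0)=3$. Then $\Sigma\ge0$ at a minimum of $\phi$ and $\Sigma\le0$ at a maximum. This includes the origin, where $\Sigma=5\phi''$.

*Interval principle.* Let $\dot W=-mW+p(\Omega-\beta)$ with $p>0$, and set $I=\exp\int m\,dr/r$. Suppose $W<0$ on an interval and $IW\to0$ at both ends. Then $IW$ decreases somewhere and increases later, so the interval contains a point with $\Omega=\beta$ and $\dot\Omega\ge0$. If instead $W>0$, it contains a point with $\Omega=\beta$ and $\dot\Omega\le0$.

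**Monotone quantities.** From (1),
$$(r^4b')'=-2r^2(w'^2+bf+w^2h^2),\qquad (r^4y')'=-r^4y(2b+\beta u),$$
so $b$ and $y$ strictly decrease. Also $q'=q^2+b-h^2$, which gives $(w^2q')'=w^2(b-h^2)'<0$. Since $w^2q'\to0$ at infinity, $q'>0$. These three facts read
$$w^2Y<1,\qquad P<1,\qquad H^2<Q^2+f.\tag{8}$$
The last is equivalent to $K<1+fY^2$.

**The ratio $\xi$.** The function $\phi=\ln\xi$ tends to zero at infinity. It satisfies the equation of the extremum principle with
$$m=1+2P-2Q-\dot\phi,\qquad \Sigma=2(y+h')(\xi-\xi^{-1})-\beta u.$$
If $\xi\le1$ anywhere, then $\phi$ has a minimum at which $\Sigma<0$, which is impossible. Hence $\xi>1$, and $\xi$ attains a maximum, where $\Sigma\le0$. Therefore
$$H>Q,\qquad \xi-\xi^{-1}\le\Gamma\equiv\sup_r\frac{\kappa^2u}{y+h'}.\tag{9}$$

**The difference $Q-f$.** We have $[r(Q-f)]'=Q^2+2fQ-H^2$. Integrating, and using that $h$ increases, gives
$$f-Q<H^2/3.\tag{10}$$
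If $\Gamma\le2/\sqrt3$, then $\xi^2\le3$ by (9), and the same identity gives $[r(Q-f)/w^2]'\ge0$. Thus
$$\Gamma\le2/\sqrt3\quad\Longrightarrow\quad Q\ge f\ \text{ and }\ B^2\ge b^2(1+2w^2).\tag{11}$$

**Potential versus gradient energy.** As in Modica's estimate for scalar equations [10], it is useful to follow the difference of the two:
$$r\frac d{dr}(h'^2-\kappa^2u^2)=4y^2P(w^2-P).\tag{12}$$
Adding one term gives
$$r\frac d{dr}(h'^2+2w^4y^2-\kappa^2u^2)=-4y^2\big[(P-w^2)^2+fw^2P+2w^4Q\big]<0 .$$
The quantity differentiated vanishes at infinity, so
$$\kappa^2u^2<y^2(P^2+2w^4).\tag{13}$$

**Gradient versus magnetic field.** Put $A=H-Q>0$, $\theta=1-f^2$ and $\Psi=f-HP+\theta A$. Then
$$\dot\Psi+\theta\Psi=\beta r^2uH+A\big[w^4f(2+f)+2w^4Q+\theta A\big]>0.$$
Since $\Psi(0)=0$, it follows that $\Psi>0$, that is,
$$r^2h'<f+(1-f^2)(H-Q).\tag{14}$$

## IV. Relation of $\lambda/e^2$ to the density at the center

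### A. Comparison with trial profiles

We use the sliding method [11], with dilations in place of translations. A *trial pair* $(\tilde w,\tilde h)$ has $0<\tilde w<1$ and $0<\tilde h\le1$ for $r>0$. Near the origin $\tilde w=1-\frac12\tilde b_0r^2+\tilde w_4r^4+\dots$ and $\tilde h=\tilde ar+\tilde h_3r^3+\dots$, with $\tilde a,\tilde b_0>0$. Both functions are smooth, except that $\tilde h$ may have a corner where it reaches 1. The residuals are
$$E_1=\frac{\tilde w''}{\tilde w}+\tilde b-\tilde h^2,\qquad E_2=\frac{\tilde h''+2\tilde h'/r}{\tilde h}-\frac{2\tilde w^2}{r^2}+\beta\tilde u .$$

Call the pair *wide* if $\tilde h<1$, $E_1\le0\le E_2$, and the exponential decay rates of $\tilde w$ and $\tilde u$ are at most those in (4). Call it *narrow* if $E_1\ge0$, $E_2\le0$ wherever $\tilde h<1$, and the decay rates are at least those in (4).

**Comparison lemma.** *A wide pair satisfies $w\le\tilde w$ and $h\ge\tilde h$. A narrow pair satisfies the reverse inequalities.*

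*Proof.* For a wide pair, define $s_1(r)$ and $s_2(r)$ by $w(s_1r)=\tilde w(r)$ and $h(s_2r)=\tilde h(r)$. They extend continuously to $r=0$, and their upper limits at infinity are at most 1. If the claim fails, $s=\max_r\max(s_1,s_2)$ is attained and exceeds 1.

The dilated pair $w_s=w(sr)$, $h_s=h(sr)$ then satisfies $w_s\le\tilde w$ and $h_s\ge\tilde h$, with contact somewhere. Its residuals are
$$E_1^s=(s^2-1)h_s^2>0,\qquad E_2^s=-(s^2-1)\beta(1-h_s^2)<0 .$$
Contact of the gauge profiles at $r>0$ gives $E_1^s\le E_1\le0$ there. Contact of the Higgs profiles gives $E_2^s\ge E_2\ge0$. Both are impossible.

If $s$ is attained at the origin, the two pairs have the same $\tilde b_0$ or the same $\tilde a$, and the next Taylor coefficients are ordered. The same contradictions then follow from
$$E_1=(10\tilde w_4-\tfrac34\tilde b_0^2-\tilde a^2)r^2+\dots,\qquad E_2(0)=10\tilde h_3/\tilde a+2\tilde b_0+\beta .$$

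For a narrow pair, put $s_2=\infty$ where $\tilde h=1$, take the minimum, and reverse the inequalities. ∎

A monopole is both wide and narrow, so $b_0$ is a well-defined function of $\beta$.

### B. The central density changes sign at most once

Let $0<t<1$, and let $(w_1,h_1)$ be the monopole at $\beta_1=t^2\beta$. It is wide for the coupling $\beta$, so $b_0(\beta_1)\le b_0(\beta)$.

In the other direction, the pair $\big(w(\sqrt t\,r),h(tr)\big)$ is wide for the coupling $\beta_1$. Its decay rates are admissible, and because $y$ and $w$ decrease,
$$E_1=t^2r^2\big[y(\sqrt t\,r)^2-y(tr)^2\big]\le0,\qquad E_2=\frac2{r^2}\big[w(tr)^2-w(\sqrt t\,r)^2\big]\ge0 .$$
Hence
$$w_1(r)\le w(\sqrt t\,r),\qquad h_1(r)\ge h(tr),\tag{15}$$
so that $b_0(\beta_1)\ge tb_0(\beta)$ and $a(\beta_1)\ge ta(\beta)$.

The first of these inequalities is strict. Otherwise the $r^4$ terms in (15) and (3) would force $a(\beta_1)=ta(\beta)$, and the $r^3$ terms would then give $t\le t^2$. Thus
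$$t\,b_0(\beta)<b_0(t^2\beta)\le b_0(\beta).$$
It follows that $b_0^2/\beta$ is continuous and strictly decreasing. By (5), so is $\mu(0)/\beta$.

### C. Three explicit bounds

**A bound for every $\beta$.** Let $k=\min(\kappa,\sqrt3/2)$ and $z=kr$. The pair $(\operatorname{sech}z,\tanh z)$ has
$$E_1=\tanh^2z\,\big[k^2(1+z^{-2}-\sinh^{-2}z)-1\big],$$
$$E_2=2\operatorname{sech}^2z\,\Big[\frac{z\coth z-1}{r^2}+\kappa^2-k^2\Big].$$
Since $z^{-2}-\sinh^{-2}z\le1/3$, the pair is wide, and
$$w\le\operatorname{sech}kr,\qquad h\ge\tanh kr.\tag{16}$$

**A bound for $\beta\ge11/2$.** With $v=r^2$ and $D=4+7v+7v^2$, take $\tilde w=2/(2+v)$ and $\tilde h^2=7v(1+v)/D$. Then
$$E_1=-\frac{7v^2(1-v)^2}{(2+v)^2D},\qquad \frac{E_2}{\tilde u}=\beta-\frac{6+12v}{(2+v)^2}-\frac{1+54v+105v^2+56v^3}{(1+v)^2D}.$$
The first fraction in $E_2/\tilde u$ is at most 2. The second is less than $7/2$, because
$$26+(35v^3-3v)+(49v^4-35v^2)\ge26-1-\tfrac{25}4>0 .$$
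The pair is therefore wide, and
$$w\le\frac2{2+r^2},\qquad b_0\ge1,\qquad a\ge\frac{\sqrt7}2\qquad(\beta\ge11/2).\tag{17}$$

**A bound at $\beta=27/2$.** With $\sigma=\sqrt{1+9r^2/4}$ and $z=4r^2$, take
$$\tilde w=e^{-2(\sigma-1)/3},\qquad \tilde h^2=\min\Big(1,\frac{4z}{3(1+z)}\Big).$$
This pair has $\tilde b_0=3/2$ and the decay required of a narrow pair. Applying
$$1+\tau/2\le\frac{\tau}{1-e^{-\tau}}\le1+\tau/2+\tau^2/12$$
with $\tau=\frac43(\sigma-1)$ gives
$$\frac{81}{\Pi}\le\tilde b\le\frac9{(\sigma+1)(2\sigma+1)},\qquad \Pi=(\sigma+1)(4\sigma^2+10\sigma+13).$$

For $z<3$ we have $\sigma<5/3$, and the upper bound implies $\tilde b\le6/(4+z)$. Hence
$$E_2=2\tilde b-\frac{4(5+2z)}{(1+z)^2}+\frac{9(3-z)}{2(1+z)}\le-\frac{(z-1)^2(9z+28)+4z}{2(4+z)(1+z)^2}<0 .$$

The other residual is $E_1=\tilde u+\tilde b-\sigma^{-2}-\frac32\sigma^{-3}$. We check its sign on three overlapping ranges.

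- For $z\le3$ we have $\tilde u=(43-16\sigma^2)/[3(16\sigma^2-7)]$. With $\epsilon=\sigma-1<2/3$,
$$\begin{aligned}6\sigma^3(16\sigma^2-7)\Pi E_1\ge{}&27\epsilon+11304\epsilon^2+13756\epsilon^3-5138\epsilon^4\\&-14588\epsilon^5-7496\epsilon^6-1472\epsilon^7-128\epsilon^8 .\end{aligned}$$
The negative terms total at most $8300\epsilon^2$ in magnitude, so $E_1\ge0$.
- For $8/5\le\sigma\le3$, drop $\tilde u\geq0$. It then suffices that $8\sigma+88/\sigma+95/\sigma^2+39/\sigma^3\le122$. The left side is convex and is below 115 at both ends.
- For $\sigma\ge3$ we have $r^2(\sigma^{-2}+\frac32\sigma^{-3})<\frac23<1-e^{-8/3}\le r^2\tilde b$.

The pair is narrow, so $b_0(27/2)\le3/2$.

By (5), $\mu(0)\ge0$ at $\beta=6$ and $\mu(0)\le0$ at $\beta=27/2$. With Section IV B, this shows that $\mu(0)$ has exactly one zero $\beta_c$, that it is positive below $\beta_c$ and negative above, and that $6\le\beta_c\le27/2$.

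## V. The density away from the center

It remains to show that the center decides the sign everywhere.

### A. Three inequalities that depend on the coupling

The first is
$$P\ge w^2\ \text{ if }\beta\le1,\qquad P\le w^2\ \text{ if }\beta\ge14/3.\tag{18}$$
To prove it, put $W=P-w^2$ and $\Omega=w^2(f+2Q)/(r^2u)$. Then
$$\dot W=-(1+P+w^2)W+r^2u(\Omega-\beta),$$
$$\frac{\dot\Omega}{2\Omega}=\frac{h^2W}u+\frac{(\Omega-1)H^2-Q^2-2fQ}{f+2Q}.\tag{19}$$
The integrating factor behaves as $r^3$ at the origin and as $r$ at infinity, where $W$ is exponentially small. The interval principle therefore applies to every maximal interval on which $W\neq0$.

If $\beta\le1$ and $W<0$, then (19) is negative wherever $\Omega=\beta$, contradicting that principle. For the other case, note that
$$Q^2+2fQ=3Q^2+2Q(f-Q)<\tfrac{11}3H^2,$$
by (9), (10) and the fact that $Q<1$ whenever $Q<f$. So if $\beta\ge14/3$ and $W>0$, then (19) is positive wherever $\Omega=\beta$, again a contradiction.

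The second inequality is
$$u<w^2\qquad(\beta\ge2).\tag{20}$$
The function $\phi=\ln(h/\sqrt f)$ tends to zero at infinity. It satisfies the equation of the extremum principle with
$$m=1+P+w^2Y,\qquad \Sigma=w^2\Big[\frac{(Y-1)^2}{r^2}+\frac{h^2}f\Big]-\beta u .$$
If (20) fails, $\phi$ has a nonpositive minimum. There $h^2/f\le1$ and $u\ge w^2$. By (8) and (9), $Y-1<Q<H<r$. By (10), $1-Y<\min(1,r^2/3)\le r$. Hence $(Y-1)^2/r^2<1$, which also holds at the origin, where the limit is zero. Thus $\Sigma<2w^2-\beta u\le0$ at a minimum, which is impossible.

The third inequality is
$$X\ge1\qquad(\beta\ge2).\tag{21}$$
Here
$$\dot X=(X-1)\big[(2-3u)(X+1)-1\big]+r^2(\Omega_1-\beta),\qquad \Omega_1=\frac{1-3u+2w^2/u}{r^2}.$$
A maximal interval with $X<1$ is bounded, since otherwise $\dot u\ge-2u$ at large $r$, contrary to (4). The integrating factor behaves as $r^3$ at the origin, so the interval principle applies to $X-1$. On such an interval, by (20),
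$$\tfrac12r^2\dot\Omega_1=h^2(X-1)\Big(3u+\frac{2w^2}u\Big)+2f-\frac{2w^2Q}u-3h^4<2(f-Q)-3h^4 .$$

By (16), $h(\sqrt3)\ge\tanh\frac32>0.905$. For $r\ge\sqrt3$ this gives $3h^4>2>2(f-Q)$. For $r\le\sqrt3$ it gives $y^2>2/9$, so $3h^4>\frac23H^2>2(f-Q)$ by (10). Thus $\dot\Omega_1<0$ throughout the interval, contradicting the interval principle.

### B. Positivity for $\beta\le11/2$

**The range $0<\beta\le1$.** By (12) and (18), $h'^2-\kappa^2u^2$ decreases to zero, so $h'\ge\kappa u$. Since $y>h'$, we get $\Gamma\le\kappa/2<0.36$. Then (9) and (11) give $\xi<5/4$ and $Q\ge f$. Using (14) with $\theta=1-f^2\le\min(1,2w^2)$,
$$r^4\kappa^2u^2\le r^4h'^2\le\big(f+\tfrac14\theta Q\big)^2\le f^2+\tfrac98w^2Q^2 .$$
By (7), $\mu\ge\frac78w'^2/r^2$. This is positive everywhere, including the origin.

**The range $1\le\beta\le2$.** With $z=kr$, (16) gives $u/y\le r/(\sinh z\cosh z)\le1/k$. Hence $\Gamma\le\kappa^2/k\le2/\sqrt3$. By (11), $r^4B^2\ge f^2(3-2f)$, which increases with $f$ on $[0,1]$. Using (16) again,
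$$\frac{B^2}{u^2}\ge k^4\,\frac{\sinh^4z}{z^4}\,(1+2\operatorname{sech}^2z)\ge k^4\big(\cosh^{4/3}z+2\cosh^{-2/3}z\big)\ge3k^4>\kappa^2 .$$
The second step is Lazarević's inequality $(\sinh z/z)^3\ge\cosh z$. The third is the inequality of arithmetic and geometric means.

**The range $2\le\beta\le11/2$.** Scale down from $\beta=11/2$ with $t=2\kappa/\sqrt{11}$. Equations (15) and (17) give $a\ge\kappa\sqrt{7/11}$ and $w\le2/(2+tr^2)$. The latter implies
$$b\ge\tfrac t2\,w(1+w).\tag{22}$$
By (21), $y^2/u$ is nondecreasing, so $y\ge a\sqrt u$. Then
$$y+h'=y(1+P)\ge a\sqrt u\,(1+u)\ge2au .$$
Thus $\Gamma\le\kappa^2/(2a)\le11/(4\sqrt7)<2/\sqrt3$. Combining (11), (20), (22) and Hölder's inequality,
$$\frac{B^2}{u^2}\ge\frac{\kappa^2}{11}\Big(1+\frac1w\Big)^2(1+2w^2)\ge\frac{(1+2^{1/3})^3}{11}\,\kappa^2>\kappa^2 .$$

### C. At most one zero for $\beta\ge11/2$

Define $r_*$ by $w(r_*)^2=(\sqrt{13}-1)/6$, the point where $f=3w^4$. By (17), $r_*<1.02$.

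**Outside $r_*$.** For $r\ge r_*$ we have $3w^4\le f$ and $3w^4\le2w^2$. Equations (13), (18) and (8) give
$$r^4\kappa^2u^2<3w^4H^2<3w^4(Q^2+f)\le r^4B^2,$$
so $\mu>0$ there.

**Inside $r_*$.** We show that $B/u$ strictly increases on $[0,r_*]$. By (17), inequality (22) holds with $t=1$. Hence $b>1/2$ on this interval, and $K\le2h^2$.

We first need
$$w^2Y^2>u\qquad(0<r\le r_*).\tag{23}$$
Put $\Lambda=\frac12\ln(w^2Y^2/u)$. By (3),
$$2\Lambda=\Big[\frac{b_0}5+a^2\Big(1-\frac2{5b_0}\Big)\Big]r^2+\dots,$$
which is positive for small $r$ because $b_0\ge1$. Suppose $\Lambda$ has a first zero in $(0,r_*]$. There $u=w^2Y^2<Y^2$, and $Y<1$ by (20). From (7) and (21),
$$Y\dot\Lambda=1+Y-2w^2Y^2-K+h^2XY\ge1-K-2u+Y(2-u).$$

- If $Y\ge2/3$, the bound $K\le2-2u$ gives $Y\dot\Lambda>(1-Y)(Y^2+Y-1)>0$.
- If $Y<2/3$, the bound $K<1+fY^2=1+Y^2-u$ gives $Y\dot\Lambda>Y(2-2Y-Y^2)>0$.

Neither is possible at a first zero, so (23) holds.

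Now differentiate $B/u$ using (6) and (7). With $S=1+2w^2Y^2$,
$$\frac S2\,r\frac d{dr}\ln\frac Bu=Sh^2X-1-w^2Y^2+2w^2Y-w^2YK .$$
Since $X\ge1$ and $K\le2h^2$, the right side is at least
$$N=w^2Y^2-u+2uw^2Y(1-Y).$$
For $Y\le1$, (23) gives $N>0$. For $Y>1$ the coefficient of $u$ in $N$ is negative, so (20) and (8) give
$$N>w^2(Y-1)(Y+1-2w^2Y)>0 .$$

Thus $B/u$ strictly increases on $[0,r_*]$ and exceeds $\kappa$ on $[r_*,\infty)$. If $\mu(0)\ge0$, then $\mu>0$ for all $r>0$. If $\mu(0)<0$, then $\mu$ has exactly one zero, and it lies below $r_*$. Together with Sections IV and V B, this proves the theorem. ∎

## VI. Influence of $\eta$ on the initial acceleration

Goldhaber proposed testing his estimate by repeating Sakai's calculation with the true static solution, instead of the BPS profile, as initial data. The initial acceleration in that problem can be found exactly, with no assumption that gravity is weak.

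Return to physical units and use Gaussian coordinates,
$$ds^2=-dT^2+L^2dr^2+R^2d\Omega^2 .$$
Following Sakai [7], take $L=1$ and $R=r$ at $T=0$, with the matter fields momentarily at rest. Give them the exact flat-space profiles. The initial stress tensor is then that of the flat-space monopole. The constraints are solved by
$$(\partial_TR)^2=\frac{2G\,m(r)}r,\qquad \partial_TL=\partial_r\partial_TR,\qquad m(r)=4\pi\int_0^r\rho\,s^2ds ,$$
and the radial Einstein equation is
$$\partial_T^2R=-\frac{Gm}{R^2}-4\pi GR\,p_r .$$
Equilibrium in flat space means $(r^3p_r)'=r^2(p_r+2p_\perp)$. Hence, at $T=0$,
$$\partial_T^2R=-\frac{G\,M(r)}{r^2},\qquad M(r)=4\pi\int_0^r\mu\,s^2ds,\tag{24}$$
where $M$ is the Tolman mass.

If $\beta\le\beta_c$, the theorem gives $M(r)>0$ for every $r>0$. If $\beta>\beta_c$, then $M$ first decreases from zero and afterwards increases. Its limit is $m(\infty)>0$, because $p_r=O(r^{-4})$, so it has exactly one positive zero.

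Therefore, *for every value of $\eta/m_{\rm Pl}$, all spheres start with inward acceleration when $\beta\le\beta_c$. When $\beta>\beta_c$, exactly the spheres in one central ball start with outward acceleration.*

## VII. Conclusions

The gravitational mass density of the 't Hooft–Polyakov monopole is negative somewhere if and only if $\lambda/e^2>\beta_c$. It becomes negative first at the center. The repulsive outer shell around an attractive core, whose possibility led to the bound $2/35$, does not occur at any coupling.

The threshold is the unique root of $b_0^2=\beta/6$, so its value can be read from existing data. Table 2 of Ref. [5] gives $b_0=1.199$ at $\beta=8$ and $b_0=1.313$ at $\beta=12.5$. The corresponding values of $\sqrt{\beta/6}$ are $1.155$ and $1.443$. Interpolating in the Higgs-to-vector mass ratio $M_H/M_W=\sqrt{2\beta}$ gives
$$M_H/M_W\approx4.3,\qquad\beta_c\approx9.1 .$$
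This estimate rests on those published numerics, whereas the theorem and the bounds $6\le\beta_c\le27/2$ do not. The threshold is about an order of magnitude above the earlier estimates of $2/3$ and 1.

The results concern the flat-space solution and the first instant of its gravitational evolution. They do not exclude inflation at later times. Indeed, Sakai [7] found numerically that an initially expanding core with $\beta=0.1$ and $\eta=0.55\,m_{\rm Pl}$ turns from attractive to repulsive. How the threshold moves for static monopoles deformed by their own gravity is not addressed here.

## References

[1] G. 't Hooft, Nucl. Phys. B **79**, 276 (1974); A. M. Polyakov, JETP Lett. **20**, 194 (1974).

[2] A. Linde, Phys. Lett. B **327**, 208 (1994); A. Vilenkin, Phys. Rev. Lett. **72**, 3137 (1994).

[3] A. S. Goldhaber, *Magnetic monopoles and cosmic inflation*, arXiv:gr-qc/0512056.

[4] J. B. McLeod and C. B. Wang, *Existence of the solution for the 't Hooft–Polyakov monopole*, arXiv:math-ph/9902002, Theorem 1.

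[5] P. Forgács, N. Obadia and S. Reuillon, *Numerical and asymptotic analysis of the 't Hooft–Polyakov magnetic monopole*, arXiv:hep-th/0412057. Their $\beta$ and $b$ are $\sqrt{2\beta}$ and $b_0/2$ in the present notation.

[6] N. Sakai, H. Shinkai, T. Tachizawa and K. Maeda, Phys. Rev. D **53**, 655 (1996), arXiv:gr-qc/9506068.

[7] N. Sakai, *Dynamics of gravitating magnetic monopoles*, arXiv:gr-qc/9512045.

[8] J. Yu. Panteleeva, *Internal force distributions in 't Hooft–Polyakov monopole and Julia–Zee dyon*, arXiv:2302.11980.

[9] K. Farakos et al., *On internal mechanical properties of electroweak magnetic monopoles and their effects on stability*, arXiv:2506.04872.

[10] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985).

[11] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).
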